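\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title{The Optimal Decay Envelope for Defective Evolution Equations:\\ from ODEs to Linear Kinetic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the slowest possible decay of the system $\dot x=-Cx$, given the spectral gap $\mu$, a lower bound $\kappa$ for the Hermitian part of $C$, and the degree $n$ of its minimal polynomial. The bound is attained at all times by one explicit Toeplitz matrix, and we find all cases of equality. It involves no eigenvectors and is uniform in the \emph{non-defective limit}. The proof writes any function of $C$ as an average of functions of Toeplitz matrices with a single eigenvalue. This also solves the corresponding extremal problem of Pt\'ak and Young for contractions.

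As applications, we obtain sensitivity estimates of any order for a convection-diffusion equation and for the two velocity BGK model with any positive relaxation coefficient. We also identify the slowest Fokker--Planck equation with linear drift in $\R^d$ for a given spectral gap.
\end{abstract}

\tableofcontents

\section{Introduction}
Many linear kinetic and parabolic equations split into a family of ODEs $\dot x=-Cx$, one for each mode. If the coefficients depend on an uncertain parameter $z$, the $z$-derivatives of the solution solve larger systems, which are usually defective. Their Jordan structure changes with $z$. Decay estimates for the PDE therefore require ODE estimates that are insensitive to such changes.

Arnold, Jin and W\"ohrer \cite[Theorem 2.8]{AJW}, building on \cite{AE,Mon}, used time-dependent Lyapunov functionals to prove
\begin{equation}\label{eq:AJW}
|x(t)|_2^2\le\mathscr C\,(1+t^{2(M-1)})\,e^{-2\mu t}\,|x(0)|_2^2 .
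\end{equation}
Here $\mu$ is the smallest real part of an eigenvalue of $C$, and $M$ is the size of the largest Jordan block with that real part. The constant $\mathscr C$ depends on a Jordan basis and on free weights. In their examples a careful choice keeps it bounded as the defect changes, but the method does not guarantee this. The best constant for non-defective $2\times2$ matrices was found in \cite{AAS}; see \cite{ASS} for the state of this question in higher dimensions. Bounds free of eigenvectors follow from the Schur form \cite{VL} and, in discrete time, from companion matrices \cite{You} or interpolation \cite{SRW}. They do not give the exact worst case.

In \S\ref{sec:ODE} we find this worst case. Suppose that $C+C^H\ge2\kappa I$ and that the minimal polynomial of $C$ has degree at most $n$. Then
\begin{equation}\label{eq:intro}
|e^{-Ct}|_2\le e^{-\kappa t}\,\big|e^{-(\mu-\kappa)tG_n}\big|_2,\qquad
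G_n:=\begin{pmatrix}1&&&\\2&1&&\\ \vdots&\ddots&\ddots&\\2&\cdots&2&1\end{pmatrix}\in\R^{n\times n},
\end{equation}
for all $t\ge0$, with equality for $C=\kappa I+(\mu-\kappa)G_n$. From this we also recover \eqref{eq:AJW}, with a constant that depends only on $\kappa$ and the minimal polynomial.

The closest earlier work concerns contractions $T$. Among those annihilated by a \emph{fixed} polynomial, $|f(T)|_2$ is largest for a compressed shift \cite{Pt68,Sar,SzN}. Pt\'ak and Young \cite{PY,Pt84} asked which polynomial of degree $n$, with roots in $|w|\le r$, is then the worst. Pt\'ak \cite{Pt68} showed that it is $(w-r)^n$ when $f(w)=w^n$. A maximum principle for the roots is proved in \cite{Hay}, and resolvents are treated in \cite{SZ,Fou}. The introduction of \cite{Fou} quotes \cite{Pt68,PY} in a broader form. To our knowledge, however, the optimization over the roots has not been carried out for higher powers, for the exponential, or for general $f$. We do this for all $f$.

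Our proof combines two classical tools: the isometric embedding behind the shift model, and Feynman's identity for a product of denominators \cite{Fey}. A passage from confluent to distinct nodes by an integral formula also appears, for Loewner matrices on the real line, in \cite{Hei}.

In \S\ref{sec:cd}--\S\ref{sec:bgk} we extend the sensitivity estimates of \cite[\S3--\S4]{AJW} to any order and remove the restriction on the BGK relaxation coefficient. These two sections use only a polynomial majorant of \eqref{eq:intro}. The exact envelope is used for the Fokker--Planck equations in \S\ref{sec:fp}.

\section{Optimal decay for defective ODEs}\label{sec:ODE}
We write $\langle x,y\rangle=y^Hx$, and $|\cdot|_2$ for the Euclidean norm and its matrix norm. Let $S$ be the $n\times n$ matrix with ones on the first subdiagonal and zeros elsewhere, and let $\mathbf 1=(1,\dots,1)^T$. Then
\[
G_n=(I+S)(I-S)^{-1},\qquad G_n+G_n^H=2\,\mathbf 1\mathbf 1^T .
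\]
For $\re\lambda>0$ set $G_n(\lambda):=(\re\lambda)\,G_n+i(\im\lambda)\,I$. This matrix satisfies $(G_n(\lambda)-\lambda I)^n=0$.

\subsection{Construction of an averaging formula}
In this subsection $C\in\C^{d\times d}$ satisfies
\begin{equation}\label{eq:hyp}
C+C^H\ge0,\qquad p(C)=0,\qquad p(w)=\prod_{j=1}^n(w-\lambda_j),\quad\re\lambda_j>0 .
\end{equation}
The roots may be repeated.

\subsubsection*{Step 1: The propagator as a Fourier integral.}
Choose a matrix $R$ with $R^HR=C+C^H$. Put $\psi_x(s):=Re^{-Cs}x$ for $s\ge0$ and $\psi_x(s):=0$ for $s<0$. The derivative of $\langle e^{-C(t+s)}x,e^{-Cs}y\rangle$ in $s$ is $-\langle\psi_x(t+s),\psi_y(s)\rangle$, and $e^{-Cs}$ decays exponentially. Hence
\begin{equation}\label{eq:energy}
\langle e^{-Ct}x,y\rangle=\int_\R\langle\psi_x(t+s),\psi_y(s)\rangle\,ds,\qquad t\ge0 .
\end{equation}
The Fourier transform of $\psi_x$ is
\[
R(i\xi I+C)^{-1}x=\frac{u_x(\xi)}{\prod_j(i\xi+\lambda_j)},\qquad
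u_x(\xi):=(-1)^nR\,\big[p(-i\xi)I-p(C)\big](i\xi I+C)^{-1}x .
\]
Since $p(a)-p(b)$ is divisible by $a-b$, the function $u_x$ is a vector-valued polynomial of degree less than $n$. Plancherel's theorem turns \eqref{eq:energy} into
\begin{equation}\label{eq:fourier}
\langle e^{-Ct}x,y\rangle=\frac1{2\pi}\int_\R e^{i\xi t}\,\frac{\langle u_x(\xi),u_y(\xi)\rangle}{\prod_j|i\xi+\lambda_j|^2}\,d\xi,\qquad t\ge0 .
\end{equation}

\subsubsection*{Step 2: A single eigenvalue.}
Apply Step 1 to $G_n(\lambda)$, with $p(w)=(w-\lambda)^n$ and the row vector $R=\sqrt{2\re\lambda}\,\mathbf 1^T$. Then $x\mapsto u_x$ maps $\C^n$ linearly into the \emph{scalar} polynomials of degree less than $n$. It is injective by \eqref{eq:fourier} at $t=0$, hence bijective. Its inverse $W_\lambda$ depends continuously on $\lambda$.

Let $W_\lambda$ act componentwise on $\C^d$-valued polynomials $u,v$ of degree less than $n$. Summing \eqref{eq:fourier} over the components gives
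\begin{equation}\label{eq:single}
\frac1{2\pi}\int_\R e^{i\xi t}\,\frac{\langle u(\xi),v(\xi)\rangle}{|i\xi+\lambda|^{2n}}\,d\xi
=\big\langle[I_d\otimes e^{-G_n(\lambda)t}]\,W_\lambda u,\,W_\lambda v\big\rangle,\qquad t\ge0 .
\end{equation}

\subsubsection*{Step 3: Merging the eigenvalues.}
Let $d\theta$ be the uniform probability measure on the simplex $\Delta:=\{\theta\in[0,1]^n:\sum_j\theta_j=1\}$. For $a_j>0$, the substitution $s=\rho\theta$ in $\int_{\R_+^n}e^{-\sum a_js_j}ds$ gives Feynman's identity
\[
\frac1{a_1\cdots a_n}=\int_\Delta\frac{d\theta}{(\theta_1a_1+\dots+\theta_na_n)^n}.
\]
For $\theta\in\Delta$ define $\lambda_\theta$ in the right half-plane by
\begin{equation}\label{eq:lt}
\im\lambda_\theta:=\sum_j\theta_j\im\lambda_j,\qquad
(\re\lambda_\theta)^2:=\sum_j\theta_j\big[(\re\lambda_j)^2+(\im\lambda_j-\im\lambda_\theta)^2\big].
\end{equation}
Then
\begin{equation}\label{eq:convex}
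|\lambda_\theta|^2=\sum_j\theta_j|\lambda_j|^2,\qquad\re\lambda_\theta\ge\sum_j\theta_j\re\lambda_j .
\end{equation}
Since $|i\xi+\lambda|^2=\xi^2+2\xi\im\lambda+|\lambda|^2$, we have $\sum_j\theta_j|i\xi+\lambda_j|^2=|i\xi+\lambda_\theta|^2$. Therefore
\begin{equation}\label{eq:mix}
\frac1{\prod_j|i\xi+\lambda_j|^2}=\int_\Delta\frac{d\theta}{|i\xi+\lambda_\theta|^{2n}},\qquad\xi\in\R .
\end{equation}

\subsubsection*{Combining the three steps.}
\begin{theorem}\label{th:avg}
Assume \eqref{eq:hyp}. There is a continuous family of matrices $V_\theta\in\C^{dn\times d}$, $\theta\in\Delta$, with $\int_\Delta V_\theta^HV_\theta\,d\theta=I$, such that
\begin{equation}\label{eq:avg}
f(C)=\int_\Delta V_\theta^H\,\big[I_d\otimes f(G_n(\lambda_\theta))\big]\,V_\theta\,d\theta
\end{equation}
for every $f$ that is holomorphic near a closed disc containing all $\lambda_\theta$. In particular,
\begin{equation}\label{eq:max}
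|f(C)|_2\le\max_{\theta\in\Delta}|f(G_n(\lambda_\theta))|_2 .
\end{equation}
\end{theorem}
\begin{proof}
Take $R=(C+C^H)^{1/2}$ and set $V_\theta x:=W_{\lambda_\theta}u_x$. Insert \eqref{eq:mix} into \eqref{eq:fourier}. The integrand is bounded by a multiple of $(1+\xi^2)^{-1}$, uniformly in $\theta$, so the integrals can be exchanged. By \eqref{eq:single} we obtain \eqref{eq:avg} for $f(w)=e^{-wt}$, $t\ge0$. The case $t=0$ is the normalization of $V_\theta$.

Differentiating at $t=0$ gives \eqref{eq:avg} for polynomials. For general $f$, the Taylor polynomials at the center of the disc converge on the disc together with all derivatives. The disc contains each $\lambda_j$, so we can pass to the limit on both sides. Finally,
\begin{equation}\label{eq:CS}
|\langle f(C)x,y\rangle|\le\int_\Delta|f(G_n(\lambda_\theta))|_2\,|V_\theta x|_2\,|V_\theta y|_2\,d\theta ,
\end{equation}
and $\int_\Delta|V_\theta x|_2|V_\theta y|_2\,d\theta\le|x|_2|y|_2$ by Cauchy--Schwarz.
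\end{proof}

\subsection{The optimal envelope}
For $s\ge0$ define
\[
\gamma_n(s):=|e^{-sG_n}|_2,\qquad E_n(s):=e^{s}\gamma_n(s)=\Big|\sum_{k=0}^{n-1}L_k^{(-1)}(2s)\,S^k\Big|_2 .
\]
The last formula is the generating function of the Laguerre polynomials $L_k^{(-1)}$. For example, $E_1=1$ and $E_2(s)=s+\sqrt{1+s^2}$.

\begin{lemma}\label{lem:E}\leavevmode
\begin{enumerate}
\item[(a)] The function $\gamma_n$ is strictly decreasing, and
\[
\gamma_n(s)^2=\max_{P\ne0,\ \deg P<n}\ \frac{\int_s^\infty|P(\tau)|^2e^{-2\tau}d\tau}{\int_0^\infty|P(\tau)|^2e^{-2\tau}d\tau}.
\]
\item[(b)] $E_n(s)\le\sum_{k=0}^{n-1}\binom{n-1}{k}\frac{(2s)^k}{k!}\le(1+2s)^{n-1}$, and $E_n(s)\sim\frac{(2s)^{n-1}}{(n-1)!}$ as $s\to\infty$.
\item[(c)] $\gamma_n(s)\le\big(\frac{1+\nu}{1-\nu}\big)^{n-1}e^{-\nu s}$ for $0\le\nu<1$.
\item[(d)] As $n\to\infty$, $\gamma_n(\tau n)\to1$ for $0\le\tau<2$, and $\gamma_n(\tau n)\to0$ for $\tau>2$.
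\end{enumerate}
\end{lemma}
The proof is given in Appendix \ref{app:E}. We can now state the main result.

\begin{theorem}\label{th:main}
Let $\kappa\le\mu$ be real numbers. Let $C\in\C^{d\times d}$ satisfy $C+C^H\ge2\kappa I$ and be annihilated by a polynomial of degree $n$ whose roots have real part at least $\mu$. Then
\begin{equation}\label{eq:main}
|e^{-Ct}|_2\le E_n\big((\mu-\kappa)t\big)\,e^{-\mu t},\qquad t\ge0 .
\end{equation}
For $\kappa<\mu$ the following are equivalent:
\begin{enumerate}
\item[(i)] equality holds for some $t>0$;
\item[(ii)] equality holds for all $t\ge0$;
\item[(iii)] on some invariant subspace, $C$ is unitarily equivalent to $(\kappa+i\omega)I+(\mu-\kappa)G_n$ with $\omega\in\R$.
\end{enumerate}
\end{theorem}
\begin{proof}
Replacing $C$ by $C-\kappa I$, we may assume $\kappa=0$. If $\mu=0$, the claim is $|e^{-Ct}|_2\le1$, which follows from $C+C^H\ge0$. If $\mu>0$, then $\re\lambda_\theta\ge\mu$ by \eqref{eq:convex}. So \eqref{eq:max} and Lemma \ref{lem:E}(a) give
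\[
|e^{-Ct}|_2\le\max_{\theta\in\Delta}\gamma_n(t\re\lambda_\theta)\le\gamma_n(\mu t),
\]
which is \eqref{eq:main}. The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are immediate. The implication (i)$\Rightarrow$(iii) is proved in Appendix \ref{app:eq}.
\end{proof}

The theorem applies to every matrix: take for $\kappa$ the smallest eigenvalue of $\frac12(C+C^H)$, for $\mu$ the spectral gap, and for $n$ the degree of the minimal polynomial. The bound depends neither on $d$ nor on the size of the skew-Hermitian part.

\begin{remark}\label{rem:M}
Knowing the number $M$ in \eqref{eq:AJW} does not improve \eqref{eq:main}. For $\kappa<\mu$, $1\le M\le n$ and $\epsilon>0$, the matrix
\[
\kappa I+(\mu-\kappa)G_n+\epsilon\diag(\underbrace{0,\dots,0}_{M},1,2,\dots,n-M)
\]
satisfies the hypotheses and has one Jordan block of size $M$ at $\mu$. As $\epsilon\to0$ it tends to the extremal matrix. So the right-hand side of \eqref{eq:main} is the exact supremum for each fixed $M$. In particular, if $M<n$, no constant depending only on $(n,\mu,\kappa)$ is admissible in \eqref{eq:AJW}.
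\end{remark}

\subsection{Uniform estimates in non-defective limits}
\begin{example}
For $C_\epsilon=\begin{pmatrix}1&\epsilon\\0&1\end{pmatrix}$, the test case of \cite{AJW}, we have $\mu=1$ and $\kappa=1-|\epsilon|/2$. The bound \eqref{eq:main} reads $E_2(|\epsilon|t/2)e^{-t}$, and this is the exact propagator norm for all $\epsilon$ and $t$.

More generally, let $C=\lambda I+B$ with $B^n=0$. Then
\[
|e^{-Ct}|_2\le E_n(|B|_2\,t)\,e^{-t\re\lambda},
\]
whatever the Jordan structure of $B$. This covers the limit from defect two to defect one, which needs a separate construction in \cite[\S3.2]{AJW}.\hfill$\Diamond$
\end{example}

When groups of eigenvalues stay apart, the algebraic factor can be reduced.

\begin{theorem}\label{th:cluster}
Let $C+C^H\ge2\kappa I$ and $p_1(C)\cdots p_\ell(C)=0$, with pairwise coprime polynomials $p_i$. Let $n_i\ge1$ be the degree of $p_i$, and let $\mu_i\ge\kappa$ be the smallest real part of its roots. Then
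\[
|e^{-Ct}|_2\le\sum_{i=1}^\ell K_i\,E_{n_i}\big((\mu_i-\kappa)t\big)\,e^{-\mu_it},\qquad
K_i:=\prod_{\lambda}\prod_{\lambda'}\frac{|\lambda+\overline{\lambda'}-2\kappa|}{|\lambda-\lambda'|}.
\]
Here $\lambda$ runs over the roots of $p_i$ and $\lambda'$ over the roots of the other factors, both with multiplicity.
\end{theorem}
The proof is given in Appendix \ref{app:cluster}. Taking one factor for each eigenvalue yields \eqref{eq:AJW} with a constant that involves no Jordan basis and no weights.

\begin{corollary}
Let $C+C^H\ge2\kappa I$, and let $\prod_i(w-\lambda_i)^{n_i}$ be the minimal polynomial of $C$, with distinct $\lambda_i$. Put $\mu_i=\re\lambda_i$, $\mu=\min_i\mu_i$ and $M=\max\{n_i:\mu_i=\mu\}$. Then
\[
|e^{-Ct}|_2\le\Big[\sum_{\mu_i=\mu}K_i+\sum_{\mu_i>\mu}K_i\Big(\frac{\mu_i+\mu-2\kappa}{\mu_i-\mu}\Big)^{n_i-1}\Big]\big(1+2(\mu-\kappa)t\big)^{M-1}e^{-\mu t}.
\]
\end{corollary}
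\begin{proof}
In Theorem \ref{th:cluster}, use Lemma \ref{lem:E}(b) if $\mu_i=\mu$. If $\mu_i>\mu$, use Lemma \ref{lem:E}(c) with $\nu=(\mu-\kappa)/(\mu_i-\kappa)$.
\end{proof}

\subsection{Discrete time: the problem of Pt\'ak and Young}
For $|a|<1$ let $T_a:=(aI+S)(I+\bar aS)^{-1}$. This is an $n\times n$ Toeplitz contraction with the single eigenvalue $a$.

\begin{theorem}\label{th:PY}
Let $0<r<1$. Let $T$ be a matrix with $|T|_2\le1$ that is annihilated by a polynomial of degree $n$ with all roots in $|w|\le r$. Then, for every $f$ holomorphic near $\{|w|\le r\}$,
\[
|f(T)|_2\le\max_{|a|\le r}|f(T_a)|_2 .
\]
Moreover, $|T^m|_2\le|T_r^m|_2$ for all $m\ge1$. Both bounds are attained, since the matrices $T_a$, $|a|\le r$, satisfy the hypotheses.
\end{theorem}
\begin{proof}
The matrix $C:=(I+T)(I-T)^{-1}$ satisfies \eqref{eq:hyp}. Its roots $\lambda_j$ lie in the image of $\{|w|\le r\}$ under $w\mapsto\frac{1+w}{1-w}$, which is the disc
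\[
\mathcal D=\Big\{\lambda:\ |\lambda|^2+1\le2\,\frac{1+r^2}{1-r^2}\,\re\lambda\Big\}.
\]
By \eqref{eq:convex}, all $\lambda_\theta$ lie in $\mathcal D$. Apply \eqref{eq:max} to $\lambda\mapsto f\big(\frac{\lambda-1}{\lambda+1}\big)$. We have
\[
(G_n(\lambda_\theta)-I)(G_n(\lambda_\theta)+I)^{-1}=\varphi(S),
\]
where $\varphi$ is a M\"obius automorphism of the unit disc and $a:=\varphi(0)=\frac{\lambda_\theta-1}{\lambda_\theta+1}$ has modulus at most $r$. Thus $\varphi(w)=(a+\zeta w)/(1+\bar a\zeta w)$ with $|\zeta|=1$. Since $\zeta S$ is unitarily equivalent to $S$, the matrix $\varphi(S)$ is unitarily equivalent to $T_a$. This proves the first claim.

For the same reason, $T_a$ is unitarily equivalent to a unimodular multiple of $T_{|a|}$. It remains to show that $|T_\rho^m|_2$ is nondecreasing in $\rho\in(0,1)$. The matrix $I-T_\rho^HT_\rho$ is congruent to $I-S^HS$, so it equals $vv^H$ for some vector $v$. Hence
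\[
|T_\rho^mx|_2^2=\sum_{k\ge m}|v^HT_\rho^kx|^2,\qquad m\ge0 .
\]
Here $v^HT_\rho^kx=P(k)\rho^k$ with $\deg P<n$. The map $x\mapsto P$ is injective by the case $m=0$, hence bijective. Therefore
\[
|T_\rho^m|_2^2=\max_{P\ne0,\ \deg P<n}\frac{\sum_{k\ge m}|P(k)|^2\rho^{2k}}{\sum_{k\ge0}|P(k)|^2\rho^{2k}},
\]
and each of these quotients is nondecreasing in $\rho$.
\end{proof}

\section{Convection-diffusion equations with uncertain coefficients}\label{sec:cd}
\subsection{Sensitivity systems of arbitrary order}
Let $N\ge1$ and let $\dot x=-A(z)x$, where the matrix $A$ and the initial value are $C^N$ in $z\in\R$. By Leibniz' rule, $y:=(\partial_z^jx/j!)_{j=0}^N$ solves
\[
\dot y=-\mathcal A(z)y,\qquad\mathcal A:=\sum_{j=0}^NS^j\otimes\frac{\partial_z^jA}{j!},
\]
where $S$ now has size $N+1$. The matrix $\mathcal A$ is block lower triangular with diagonal blocks $A$. Hence
\begin{equation}\label{eq:sens}
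\begin{aligned}
p(A)=0\quad&\Longrightarrow\quad p(\mathcal A)^{N+1}=0,\\
A+A^H\ge2\kappa I\quad&\Longrightarrow\quad\mathcal A+\mathcal A^H\ge2\Big(\kappa-\sum_{j=1}^N\frac{|\partial_z^jA|_2}{j!}\Big)I .
\end{aligned}
\end{equation}
This is all the information that Theorems \ref{th:main} and \ref{th:cluster} require.

\subsection{Decay estimate}
On the torus $\R/2\pi\mathbb Z$ consider
\[
\partial_tu=-a(z)\partial_xu+b(z)\partial_x^2u,
\]
where $u$ has mean one for every $z$. Set $Y:=(\partial_z^ju/j!)_{j=0}^N$ and $Y^\infty:=(1,0,\dots,0)$, and assume that $Y$ is initially in $L^2$.

\begin{theorem}
Let $a,b\in C^N(\R)$ be real with $b>0$, and put $\beta:=\sum_{j=1}^N(|\partial_z^ja|+|\partial_z^jb|)/j!$. For every $z\in\R$ and $t\ge0$,
\[
\|Y(t)-Y^\infty\|_{L^2}\le\max\Big\{1,\frac{2N\beta}{b}\Big\}^N(1+2\beta t)^Ne^{-bt}\,\|Y(0)-Y^\infty\|_{L^2}.
\]
\end{theorem}
\begin{proof}
The zeroth Fourier mode of $Y-Y^\infty$ vanishes. For $k\ne0$ we have the scalar $A=k^2b+ika$. By \eqref{eq:sens}, Theorem \ref{th:main} applies with $n=N+1$, $\mu=k^2b$ and $\kappa=k^2(b-\beta)$. By Lemma \ref{lem:E}(b), the propagator of mode $k$ has norm at most $h(k^2t)$, where $h(s):=(1+2\beta s)^Ne^{-bs}$.

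Now $h(k^2t)\le h(t)\,h(k^2t-t)$. Also $1+2\beta s\le\max\{1,2N\beta/b\}\,e^{bs/N}$, so $h\le\max\{1,2N\beta/b\}^N$. Parseval's identity completes the proof.
\end{proof}

The estimate is uniform in $z$ if $\inf b>0$ and $\sup\beta<\infty$. As $\beta\to0$, the factor on the right tends to $e^{-bt}$, the exact decay in the non-defective case. The orders $N=1,2$ are treated in \cite[Theorems 3.1 and 3.3]{AJW}, where it is also noted that Duhamel's formula reaches higher orders.

\section{The two velocity BGK model with uncertain relaxation}\label{sec:bgk}
On the same torus consider the Goldstein--Taylor system
\[
\partial_tf_\pm\pm\partial_xf_\pm=\pm\frac{\sigma(z)}2(f_--f_+),
\]
where $f_++f_-$ has mean one for every $z$. Set $\Phi:=(\partial_z^jf_\pm/j!)_{j=0}^N$, initially in $L^2$. The equilibrium $\Phi^\infty$ has entries $\frac12$ for $j=0$ and $0$ for $j\ge1$. The spectral gap is
\[
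\mu(\sigma):=\frac\sigma2-\sqrt{\Big(\frac{\sigma^2}4-1\Big)_+}\ \le1,
\]
with equality only at $\sigma=2$. In \cite[Theorem 4.1]{AJW} it is assumed that $N=1$ and $\sup\sigma<2$. The next theorem allows $\sigma$ to cross the values $2|k|$, at which the $k$th mode is itself defective.

\begin{theorem}
Let $N\ge1$ and $\sigma\in C^N(\R)$, with $\inf\sigma>0$, $\sigma_1:=\sup\sigma<\infty$ and $\beta:=\sup_z\sum_{j=1}^N|\partial_z^j\sigma|/j!<\infty$. Put $\mu_0:=\inf_z\mu(\sigma(z))>0$. There is a constant $\mathscr C$, depending only on $N,\sigma_1,\beta,\mu_0$, such that
\[
\|\Phi(z,t)-\Phi^\infty\|_{L^2}\le\mathscr C(1+t)^Ne^{-\mu_0t}\,\|\Phi(z,0)-\Phi^\infty\|_{L^2},\qquad z\in\R,\ t\ge0 .
\]
The rate $\mu_0$ cannot be increased.
\end{theorem}
\begin{proof}
In the variables $f_+\pm f_-$, the $k$th Fourier mode evolves with
\[
A_k=\begin{pmatrix}0&ik\\ik&\sigma\end{pmatrix},\qquad A_k+A_k^H\ge0,\qquad\lambda_\pm=\frac\sigma2\pm\sqrt{\frac{\sigma^2}4-k^2}.
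\]
By Parseval's identity it suffices to bound the modal propagators uniformly in $k$ and $z$.

For $k=0$ the first component is at equilibrium. The second has the scalar $A=\sigma\ge\mu_0$, which gives the bound $(1+2\beta t)^Ne^{-\mu_0t}$.

Let $k\ne0$. Then $\mu_0\le\re\lambda_\pm\le\sigma_1$. By \eqref{eq:sens}, the matrix $\mathcal A_k$ is annihilated by $(w-\lambda_+)^{N+1}(w-\lambda_-)^{N+1}$, and we may take $\kappa=-\beta$. Put $\delta:=|\lambda_+-\lambda_-|=|\sigma^2-4k^2|^{1/2}$ and $\delta_0:=(1-\mu_0)/2$.

\emph{Case 1: $\delta_0=0$.} Then $\sigma\equiv2$ and $\mathcal A_k=I\otimes A_k$. Theorem \ref{th:main} with $n=2$ gives the bound $(1+2t)e^{-t}$.

\emph{Case 2: $0<\delta_0\le\delta$.} We have $|\lambda_++\overline{\lambda_-}+2\beta|\le\delta+2(\sigma_1+\beta)$. Theorem \ref{th:cluster} with two factors gives the bound
\[
2\Big(1+\frac{2(\sigma_1+\beta)}{\delta_0}\Big)^{(N+1)^2}\big(1+2(\sigma_1+\beta)t\big)^Ne^{-\mu_0t}.
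\]

\emph{Case 3: $\delta<\delta_0$.} Since $|\sigma-2|k||\le\delta$, we have $\re\lambda_\pm\ge(\sigma-\delta)/2\ge|k|-\delta\ge\mu_0+\delta_0$. Theorem \ref{th:main} with $n=2N+2$ gives the bound
\[
\big(1+2(1+\beta)t\big)^{2N+1}e^{-(\mu_0+\delta_0)t}\le\mathscr Ce^{-\mu_0t}.
\]

Finally, $\mu(\sigma(z))$ is the real part of an eigenvalue of $A_1(z)$, so no larger rate is possible.
\end{proof}

\section{Fokker--Planck equations with linear drift}\label{sec:fp}
Consider
\begin{equation}\label{eq:FP}
\partial_tf=\operatorname{div}(D\nabla f+Cxf),\qquad x\in\R^d,
\end{equation}
with real matrices $C$ and $D$. We assume that $D$ is symmetric and positive semi-definite, that $C$ has spectral gap $\mu>0$, and that $\ker D$ contains no non-trivial $C^T$-invariant subspace. The steady state $f_\infty$ is the centered Gaussian whose covariance $K>0$ solves $CK+KC^T=2D$.

Arnold, Schmeiser and Signorello \cite[Theorem 3.4]{ASS} proved the following under these assumptions. On the orthogonal complement of $f_\infty$ in $L^2(f_\infty^{-1})$, the propagator of \eqref{eq:FP} has norm $|e^{-\hat Ct}|_2$, where $\hat C:=K^{-1/2}CK^{1/2}$.

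\begin{theorem}
Every solution of \eqref{eq:FP} with initial value in $L^2(f_\infty^{-1})$ and mass one satisfies
\[
\|f(t)-f_\infty\|_{L^2(f_\infty^{-1})}\le\gamma_d(\mu t)\,\|f(0)-f_\infty\|_{L^2(f_\infty^{-1})},\qquad t\ge0 .
\]
For $C=\mu G_d$ and $D=\mu\mathbf 1\mathbf 1^T$, the propagator norm equals $\gamma_d(\mu t)$ for all $t\ge0$.
\end{theorem}
\begin{proof}
We have $\hat C+\hat C^T=2K^{-1/2}DK^{-1/2}\ge0$, so Theorem \ref{th:main} applies with $\kappa=0$ and $n=d$.

In the stated example $C+C^T=2D$, so $K=I$ and $\hat C=\mu G_d$. The condition on $\ker D$ holds, because an eigenvector $v$ of $C^T$ in $\ker D$ would give $0=v^HDv=\mu|v|_2^2$.
\end{proof}

If $C$ and $D$ depend on an uncertain parameter and the gap is at least $\mu_0$, the bound $\gamma_d(\mu_0t)$ is uniform in that parameter. No continuity or boundedness of the coefficients is needed. By Lemma \ref{lem:E}(d), the longest time needed to reduce the distance to equilibrium by a fixed factor is $(2+o(1))\,d/\mu$ as $d\to\infty$.

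\section{Conclusion}
For given $n$, $\mu$ and $\kappa$, the largest possible propagator norm is $E_n((\mu-\kappa)t)e^{-\mu t}$, and one matrix attains it at all times. The reason is the averaging formula \eqref{eq:avg}, which reduces the question to matrices with a single eigenvalue. Since no Jordan basis enters, estimates for families of ODEs need no case distinction according to the defect.

Optimality here refers to the worst case in this class. For an individual matrix, an adapted Lyapunov functional can give a smaller bound, and we do not claim that the constants $K_i$ are optimal. We also leave open a finer question: if the real part of each eigenvalue is prescribed separately, is the worst case attained when all imaginary parts coincide?

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{lem:E}}\label{app:E}
(a) For $C=G_n$ and $R=\sqrt2\,\mathbf 1^T$ we have $\psi_x(\tau)=P(\tau)e^{-\tau}$ with $\deg P<n$. By \eqref{eq:energy},
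\[
|e^{-sG_n}x|_2^2=\int_s^\infty|P(\tau)|^2e^{-2\tau}d\tau .
\]
The map $x\mapsto P$ is injective, hence bijective, and the formula follows. Each quotient is strictly decreasing in $s$, and the maximum is attained. So $\gamma_n$ is strictly decreasing.

(b) Write $G_n=I+2B$ with $B=S(I-S)^{-1}$. For $1\le k<n$ we have $B^k=\sum_{j=k}^{n-1}\binom{j-1}{k-1}S^j$. Hence $|B^k|_2\le\binom{n-1}k$, with equality for $k=n-1$. Both claims follow from
\[
E_n(s)=\Big|\sum_{k<n}\frac{(-2s)^k}{k!}B^k\Big|_2 .
\]

(c) Let $\rho=\frac{1-\nu}{1+\nu}$ and $Q=\diag(1,\rho,\dots,\rho^{n-1})$. Then $\tilde G:=QG_nQ^{-1}=(I+\rho S)(I-\rho S)^{-1}$. For $x=(I-\rho S)v$,
\[
\re\langle\tilde Gx,x\rangle=|v|_2^2-\rho^2|Sv|_2^2\ge\frac{1-\rho^2}{(1+\rho)^2}\,|x|_2^2=\nu|x|_2^2 .
\]
Thus $|e^{-s\tilde G}|_2\le e^{-\nu s}$. The condition number of $Q$ is $\rho^{1-n}$.

(d) Let $\tau>2$. For small $\nu>0$ we have $\log\frac{1+\nu}{1-\nu}<\nu\tau$. By (c), both $\gamma_n(\tau n)$ and $\int_{\tau n}^\infty\gamma_n^2\,ds$ tend to zero.

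On the other hand, integrating the quotient in (a) over $s$ gives
\[
\int_0^\infty\gamma_n(s)^2ds\ge\frac12\max_{P\ne0,\ \deg P<n}\frac{\int_0^\infty u\,|P(u)|^2e^{-u}du}{\int_0^\infty|P(u)|^2e^{-u}du}.
\]
By Gauss quadrature, the maximum is the largest zero of the Laguerre polynomial $L_n$, which is $(4+o(1))n$ \cite[\S6.32]{Sze}. Hence $\liminf_n\int_0^\tau\gamma_n(sn)^2ds\ge2$ for every $\tau>2$. Since $\gamma_n$ is decreasing and at most one, this forces $\gamma_n(sn)\to1$ for every $s<2$.\qed

\subsection{Proof of the equality case in Theorem \ref{th:main}}\label{app:eq}
We may assume $\kappa=0$ and $\mu=1$. Suppose that $|e^{-Ct}|_2=\gamma_n(t)$ for some $t>0$.

Unless all $\lambda_j$ equal one number with real part $1$, formula \eqref{eq:lt} gives $\re\lambda_\theta>1$ for almost every $\theta$. In that case \eqref{eq:CS} and the strict monotonicity of $\gamma_n$ give $|\langle e^{-Ct}x,y\rangle|<\gamma_n(t)$ for all unit vectors $x,y$, a contradiction. So after subtracting $i\omega I$ we have $(C-I)^n=0$.

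For $n\ge2$, the same argument applies to $G_{n-1}$ with the polynomial $(w-1)^{n-1}(w-2)$. It shows that $\gamma_{n-1}(t)<\gamma_n(t)$.

By Lemma \ref{lem:E}(a), the Hermitian form
\[
\mathcal Q(P):=\gamma_n(t)^2\int_0^\infty|P|^2e^{-2s}ds-\int_t^\infty|P|^2e^{-2s}ds
\]
is non-negative on polynomials of degree less than $n$. Since $\gamma_{n-1}(t)<\gamma_n(t)$, its kernel contains no non-zero polynomial of degree less than $n-1$. So the kernel is spanned by one polynomial $P_0$ of degree exactly $n-1$. This is also true for $n=1$.

Choose $x\ne0$ with $|e^{-Ct}x|_2=\gamma_n(t)|x|_2$. For $s\ge0$, the components of $\psi_x$ have the form $P_i(s)e^{-s}$ with $\deg P_i<n$. By \eqref{eq:energy}, $\sum_i\mathcal Q(P_i)=0$. Hence $\psi_x(s)=P_0(s)e^{-s}v$ for a fixed vector $v\ne0$.

The map $y\mapsto\psi_y$ is an isometry into $L^2(0,\infty)$ that turns $C$ into $-d/ds$. The derivatives of $P_0$ span all polynomials of degree less than $n$. So the invariant subspace spanned by $x,Cx,C^2x,\dots$ is mapped onto $\{P(s)e^{-s}v:\deg P<n\}$. By the proof of Lemma \ref{lem:E}(a), the operator $-d/ds$ on this space is unitarily equivalent to $G_n$.\qed

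\subsection{Proof of Theorem \ref{th:cluster}}\label{app:cluster}
The bound is continuous in $\kappa$, so we may lower $\kappa$ slightly and assume $\mu_i>\kappa$ for all $i$. After a shift, $\kappa=0$.

Write $x=\sum_ix_i$ with $x_i\in X_i:=\ker p_i(C)$. Theorem \ref{th:main} applies to the restriction of $C$ to $X_i$. It therefore suffices to show that $|x_i|_2\le K_i|x|_2$.

Let $B(w):=\prod_{\lambda'}\frac{w-\lambda'}{w+\overline{\lambda'}}$, where $\lambda'$ runs over the roots of the factors other than $p_i$. The matrix $B(C)$ is a contraction, because
\[
|(C+\overline{\lambda'}I)y|_2^2-|(C-\lambda'I)y|_2^2=4\re\lambda'\,\re\langle Cy,y\rangle\ge0 .
\]
It vanishes on $X_j$ for $j\ne i$. Thus $|B(C)x_i|_2=|B(C)x|_2\le|x|_2$.

Assume $x_i\ne0$, and let $Z$ be the span of $x_i,Cx_i,C^2x_i,\dots$. The characteristic polynomial of $C|_Z$ equals its minimal polynomial, so it divides $p_i$. As $|B|\le1$ in the right half-plane,
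\[
\big|\det B(C)|_Z\big|\ge\prod_{\lambda}|B(\lambda)|=\frac1{K_i},
\]
where $\lambda$ runs over the roots of $p_i$. All singular values of $B(C)|_Z$ are at most one, so the smallest is at least $1/K_i$. Hence $|x_i|_2\le K_i|B(C)x_i|_2\le K_i|x|_2$.\qed

\end{document}
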